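\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Stop}{Stop}
\DeclareMathOperator{\dv}{div}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sq}{\mathcal S}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
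\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Elliptic measure without Harnack chains]{Degenerate elliptic measure without Harnack chains: the sharp Carleson exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a real, possibly degenerate, divergence form elliptic operator in an open set $\Omega\subset\R^{n+1}$ whose boundary has pieces of any dimension up to $n$. We assume neither the corkscrew nor the Harnack chain condition. We show that solvability of the Dirichlet problem in $L^p$ implies Carleson measure estimates, $\Sq<\N$ estimates and $\BMO$ solvability, with the gradient raised to the power $\max\{2,p\}$. Thus $L^2$ solvability gives the classical quadratic estimates, and the weak-$A_\infty$ property is equivalent to $\BMO$ solvability with some finite power. The power is optimal for every $p>2$, already for uniformly elliptic operators and Ahlfors regular boundaries. In particular, weak-$A_\infty$ does not imply classical $\BMO$ solvability, which answers a question of Hofmann and Le. The power $2$ suffices for all $p$ in a class of open sets containing the uniform domains and those with uniformly rectifiable boundary.
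\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $L=-\dv(A\nabla)$ be an elliptic operator in an open set $\Omega\subset\R^{n+1}$, $n\ge1$. We are concerned with the Dirichlet problem
\[
Lu=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\]
In well connected domains five properties of this problem coincide: the $A_\infty$ property of elliptic measure, solvability in some $L^p$, Carleson measure estimates for bounded solutions, $\Sq<\N$ estimates, and solvability in $\BMO$. For Lipschitz domains see \cite{DJK,DKP,K,KKPT}, for uniform domains \cite{CDMT,CHMT,Z}, and for lower dimensional boundaries \cite{MZ}. The main theorem of Cao and Yabuta \cite{CY} (see also \cite{FP}) proves the equivalence for degenerate operators in the mixed dimensional setting of \cite{DFM}. Its hypotheses (H1) and (H2) are the corkscrew and Harnack chain conditions.

Less is known without Harnack chains. Then $A_\infty$ must be replaced by weak-$A_\infty$, which still characterizes $L^p$ solvability; see \cite{HL,MPT} and, for degenerate operators, \cite{Ma}. Carleson measure estimates no longer imply it, by \cite{BJ,HMM}. For Ahlfors regular boundaries, Hofmann and Le \cite{HL} showed that $\BMO$ solvability implies weak-$A_\infty$. They proved the converse for the Laplacian under the corkscrew condition, and asked whether it holds for general $L$. The closest result that we know for general $L$ is due to Cao, Hidalgo-Palencia and Martell \cite{CHM}. Under the corkscrew condition, they deduce from weak-$A_\infty$ a \emph{partial} Carleson estimate, which sees only one component of each Whitney region.

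This paper determines how much of the full estimates survives.

\subsection{Main results}
Write $E=\partial\Omega$, $\delta(X)=\dist(X,E)$, $\Delta(x,R)=E\cap B(x,R)$, and
\[
B_X=B(X,\delta(X)/4),\qquad \Delta_X=E\cap B(X,2\delta(X)).
\]
We keep only the part of the framework of \cite{CY,DFM} that does not express connectivity.
\begin{enumerate}[label=(A\arabic*)]
\item $\mu$ is a doubling Radon measure with support $E$.
\item $dm=w\,dX$, where $w$ is a positive weight on $\Omega$. On balls $B$ with $4B\subset\Omega$, $m$ is doubling and satisfies a $2$-Poincar\'e inequality with uniqueness of gradients, as in \cite[(H6)]{CY}. The real matrix $w^{-1}A$ is bounded and uniformly elliptic. Thus the interior Caccioppoli, Moser and Harnack inequalities hold for $L$ and $L^\top$.
\item $L$ has elliptic probability measures $\w^X$ and a Green function $G\ge0$. For $f\in C_c(E)$, $u_f(X)=\int f\,d\w^X$ is a solution that takes the values $f$ continuously. The function $G(\cdot,Y)$ is a solution off $Y$ and vanishes continuously on $E$. If $\varphi$ is Lipschitz, compactly supported in $\R^{n+1}$ and constant near $X$, then
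\begin{equation}\label{riesz}
\varphi(X)-u_\varphi(X)=\int_\Omega A\nabla\varphi\cdot\nabla G(X,\cdot).
\end{equation}
There are $C,\alpha>0$ such that
\begin{gather}
G(X,Y)\le C\frac{\delta(Y)^2}{m(B_Y)}\,\w^X(\Delta_Y),\qquad |X-Y|\ge\delta(Y)/2,\label{cfms}\\
h(X)\le C\Big(\frac{|X-x|}R\Big)^\alpha\sup_{\Omega\cap B(x,R)}h,\qquad X\in\Omega\cap B(x,R).\label{holder}
\end{gather}
Here $x\in E$, $R>0$, and $h\ge0$ is any continuous subsolution in $\Omega\cap B(x,R)$ vanishing continuously on $\Delta(x,R)$.
\end{enumerate}
Letting $R\to\infty$ in \eqref{holder} gives the maximum principle for bounded subsolutions. In place of (H1) and (H2) we assume \emph{either} of the following.
\begin{enumerate}[label=(G\arabic*)]
\item For $0<t<R$, every $\Delta(x,R)$ can be covered by $C(R/t)^n$ balls of radius $t$.
\item $\Omega$ is piecewise uniform (Definition \ref{def:pu}).
\end{enumerate}
Condition (G1) only bounds the dimension of $E$, and it holds in all three applications in \cite{CY}. Condition (G2) holds under (H1) and (H2), and also whenever $E$ is uniformly rectifiable.

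Let $\Gamma(x)=\{X\in\Omega:x\in\Delta_X\}$ and $\N u(x)=\sup_{\Gamma(x)}|u|$. For $2\le r<\infty$ put
\begin{gather*}
e_u(X)=\delta(X)\Big(\fint_{B_X}|\nabla u|^2dm\Big)^{1/2},\qquad d\nu(X)=\frac{\mu(\Delta_X)}{m(B_X)}\,dm(X),\\
\Sq_ru(x)^r=\int_{\Gamma(x)}e_u(X)^r\frac{dm(X)}{m(B_X)},\qquad
\mathcal C_r(u)^r=\sup_{x\in E,\,R>0}\frac1{\mu(\Delta(x,R))}\int_{\Omega\cap B(x,R)}e_u^r\,d\nu .
\end{gather*}
We consider five properties, lettered as in \cite{CY}.
\begin{itemize}[leftmargin=1.3cm]
\item[(a)] \emph{Weak-$A_\infty$}: $d\w^X=k^Xd\mu$, and for some $s_0\in(1,\infty)$,
\begin{equation}\label{rh}
\Big(\fint_{\Delta(x,R)}(k^X)^{s_0'}d\mu\Big)^{1/s_0'}\le C\,\frac{\w^X(\Delta(x,2R))}{\mu(\Delta(x,R))},\qquad X\notin B(x,4R).
\end{equation}
\item[(b)$_p$] \emph{$L^p$ solvability}: $\|\N u_f\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)}$ for $f\in C_c(E)$.
\item[(c)$_r$] \emph{Carleson measure estimates}: $\mathcal C_r(u)\le C\|u\|_\infty$ for all bounded solutions.
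\item[(d)$_r$] \emph{$\Sq<\N$ estimates}: $\|\Sq_ru\|_{L^q(\mu)}\le C_q\|\N u\|_{L^q(\mu)}$ for all solutions and all $0<q<\infty$.
\item[(e)$_r$] \emph{$\BMO$ solvability}: $\mathcal C_r(u_f)\le C\|f\|_{\BMO(\mu)}$ for $f\in C_c(E)$.
\end{itemize}
By Fubini's theorem and change of aperture, (c)$_2$, (d)$_2$ and (e)$_2$ are the usual estimates studied in \cite{CY}.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and either {\rm(G1)} or {\rm(G2)}. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item {\rm(a)} holds;
\item {\rm(b)}$_p$ holds for some $p\in(1,\infty)$;
\item {\rm(e)}$_r$ holds for some $r\in[2,\infty)$.
\end{enumerate}
Moreover, {\rm(b)}$_p$ implies {\rm(c)}$_r$, {\rm(d)}$_r$ and {\rm(e)}$_r$ for every $r\ge\max\{2,p\}$ under {\rm(G1)}, and for every $r\ge2$ under {\rm(G2)}.
\end{theorem}

One would like to take $r=2$ under (G1) as well. This is impossible, and the range above is exact.

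\begin{theorem}\label{thm:sharp}
Let $n\ge1$ and $2\le r<\infty$. There are a corkscrew domain $\Omega\subset\R^{n+1}$ with $n$-Ahlfors regular boundary and a symmetric uniformly elliptic operator such that, with respect to surface measure, {\rm(b)}$_p$ holds for every $p>r$, but {\rm(c)}$_r$, {\rm(d)}$_r$ and {\rm(e)}$_r$ all fail.
\end{theorem}

We do not decide whether some finite $r$ works when neither (G1) nor (G2) holds.

\subsection{Applications}\hfill

\smallskip\noindent$\bullet$ \textbf{Uniformly elliptic operators.}
Let $w=1$, let $E$ be $n$-Ahlfors regular with surface measure $\mu$, and suppose that $\Omega$ is bounded or $E$ is unbounded. Then (G1) holds, and (A3) is standard; see \cite{CHM,HL} and, for the plane, \cite{BPTT,DK}.

\begin{corollary}
In this setting, $L^2$ solvability implies {\rm(c)}$_2$, {\rm(d)}$_2$ and {\rm(e)}$_2$ for every $L$. Solvability in $L^p$ for all $p>2$ does not. If $E$ is uniformly rectifiable, then weak-$A_\infty$ is equivalent to {\rm(e)}$_2$ for every $L$.
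\end{corollary}

So the question of Hofmann and Le has a negative answer, and the partial estimates that \cite{CHM} derives from weak-$A_\infty$ cannot be replaced by full ones.

\smallskip\noindent$\bullet$ \textbf{Degenerate operators.}
The elliptic theory of \cite{DFM} supplies (A3), and the domains there satisfy (G2). In that setting Theorem \ref{thm:main} returns the implications (a)$\iff$(b)$\iff$(e)$\implies$(c), (d) of \cite{CY}, with no use of the comparison principle.

\smallskip
Section \ref{sec:pre} fixes notation. Section \ref{sec:aux} contains the main new step: wherever a solution takes two separated values, two Green functions control all Whitney regions, because a set satisfying (G1) rarely has three sides. The theorems are proved in Sections \ref{sec:main} and \ref{sec:sharp}.

Several tools are borrowed. The stopping times of \S\ref{sec:flows} adapt those of \cite{BL,CHM,HLMN}, and Lemma \ref{lem:energy} is the integration by parts of \cite{DJK}. Counting intervals on lines in Lemma \ref{lem:three} is in the spirit of \cite{CKN}. The use of logarithms of maximal functions in \S\ref{sec:converse} follows \cite{DKP,HL}. The idea of building an operator from a prescribed solution and its conjugate is due to David and Mayboroda \cite{DM}.

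\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Implicit constants may depend on the constants in the hypotheses. We let $\hat X\in E$ be a Borel choice of a point nearest to $X$. We write $\av f_F$ for the $\mu$-average over $F$, $\M$ for the uncentered maximal operator of $\mu$, and $\M_sf=(\M|f|^s)^{1/s}$. Subsolutions are taken to be continuous. Set $d\lambda=\delta\,d\nu$. By Fubini's theorem, for $g\ge0$ and $0<\theta\le1$,
\begin{equation}\label{fubini}
\int_{\Omega\cap B(x,t)\cap\{\delta\le\theta t\}}\av g_{\Delta_Y}\,d\lambda(Y)\lesssim\theta t\int_{\Delta(x,3t)}g\,d\mu .
\end{equation}

\subsection{Dyadic grids and trees}
Let $\D=\bigcup_{k\in\mathbb Z}\D_k$ be a system of dyadic cubes on $E$ \cite{Ch,DFM}. Each cube carries its generation, and inclusion of cubes means descent. A cube $Q\in\D_k$ has length $\ell(Q)=2^{-k}\ge\diam Q$ and contains $\Delta(x_Q,c\ell(Q))$. Its boundary is thin:
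\[
\mu\{x\in Q:\dist(x,E\setminus Q)\le\tau\ell(Q)\}\le C\tau^{c}\mu(Q).
\]
Let $Q^{(N)}$ be the $N$th ancestor of $Q$, let $B_Q=B(x_Q,100\ell(Q))$, and put
\[
W_Q=\{Y\in\Omega\cap B_Q:\delta(Y)>\tfrac{\ell(Q)}{100}\},\qquad
U_Q=\{Y\in\Omega:\hat Y\in Q,\ \tfrac{\ell(Q)}2<\delta(Y)\le\ell(Q)\}.
\]
The sets $U_Q$ partition $\Omega$, and $\nu(U_Q)\lesssim\mu(Q)$. Given a solution $u$, let $e(Q)=\sup_{U_Q}e_u$, with $e(Q)=0$ if $U_Q$ is empty. Let $\psi_Q$ be the radial piecewise linear function equal to $1$ on $B(x_Q,2\ell(Q))$ and to $0$ off $B(x_Q,3\ell(Q))$. The Fefferman--Stein maximal inequality gives, for $c_Q\ge0$ and $0<q<\infty$,
\begin{equation}\label{dilate}
\Big\|\sum c_Q\one_{B_Q}\Big\|_{L^q(\mu)}\lesssim_q\Big\|\sum c_Q\one_Q\Big\|_{L^q(\mu)} .
\end{equation}

A \emph{tree} is a family $T$ of descendants of a top cube $Q_T\in T$ that contains all cubes between any of its members and $Q_T$. Trees are finite unless we say otherwise. The cubes outside $T$ whose parent is in $T$ form a partition $\Stop(T)$ of $Q_T$. We put $\Omega_T=\bigcup_{Q\in T}W_Q$. The \emph{mass} of a family of cubes is the sum of their measures.

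Two cubes are \emph{$K$-close} if the ratio of their lengths lies in $[1/K,K]$ and their distance is at most $K$ times the larger length. A cube is \emph{$K$-deep} in $T$ if all cubes $K$-close to it are in $T$. We say \emph{deep} when $K$ is large enough in terms of the parameters at hand. Let $\partial_KT$ consist of the cubes that are $K$-close both to a cube in $T$ and to a cube outside $T$.

\begin{lemma}\label{lem:layer}
The family $\partial_KT$ has mass $\lesssim_K\mu(Q_T)$. For $q>1$ and $g\ge0$,
\[
\sum_{Q\in T\cap\partial_KT}\av g_Q^q\,\mu(Q)\lesssim_{K,q}\int_{Q_T}g^q\,d\mu .
\]
\end{lemma}

\begin{proof}
A cube is close to boundedly many cubes, all of comparable measure. After increasing $K$, it thus suffices to count the $Q\in T$ that are $K$-close to some $Q'\notin T$. If $Q'\not\subset Q_T$, then $\ell(Q)\simeq\ell(Q_T)$ or $Q$ lies within $C\ell(Q)$ of $E\setminus Q_T$. If $Q'\subset P\in\Stop(T)$, then $\ell(Q')\simeq\ell(P)$ or $Q'$ lies within $C\ell(Q')$ of $E\setminus P$. Now sum, using thin boundaries. Applying this to the part of $T$ below each cube shows that $T\cap\partial_KT$ is a Carleson family. The second claim is then Carleson's embedding theorem.
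\end{proof}

\begin{lemma}\label{lem:LP}
Let $\tilde f_Q=\int\psi_Qf\,d\mu/\int\psi_Q\,d\mu$. Then
\[
\sum_{Q\in\D}\Big(|\tilde f_Q-\av f_Q|^2+\max_{Q'\ K\text{-close to }Q}|\av f_{Q'}-\av f_Q|^2\Big)\mu(Q)\lesssim_K\|f\|_{L^2(\mu)}^2 .
\]
\end{lemma}

\begin{proof}
Let $q_k(f)^2$ be the sum over $\D_k$, and let $d_j$ be the martingale differences of $f$. Then $q_k(d_j)\lesssim_K2^{-c|j-k|}\|d_j\|_2$. For $j\ge k$ this follows from the cancellation of $d_j$ and the Lipschitz bound for $\psi_Q$. For $j<k$ it follows from thin boundaries, since $d_j$ is constant on the cubes of $\D_{j+1}$. Apply Schur's test.
\end{proof}

\begin{definition}\label{def:pu}
$\Omega$ is \emph{piecewise uniform} if for each $\theta\in(0,1)$ there is $N_0$ with the following property. The descendants of any $Q_0\in\D$ split into exceptional cubes and possibly infinite trees, where the exceptional cubes and the tops have mass at most $N_0\mu(Q_0)$. Each tree has a Borel coloring $\chi:\Omega\to\{1,\dots,N_0\}$ such that, for every $Q$ in the tree, $\chi$ is locally constant on $\{Y\in\Omega\cap B_Q:\delta(Y)>\theta\ell(Q)\}$, and any two points of this set with the same color are joined by a Harnack chain of length at most $N_0$.
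\end{definition}

In a uniform domain one tree and one color suffice. If $E$ is uniformly rectifiable, take the bilateral corona decomposition by Lipschitz graphs from \cite{HMM}, with accuracy much smaller than $\theta$, and color by the two sides of each graph.

\subsection{Elliptic measure and Green function}
Assume (a) and fix $s>s_0$. Cover a set by surface balls that are small compared with their distance to the pole, and use \eqref{rh} and \eqref{holder}. This gives
\begin{gather}
\Big(\fint_{\Delta(\hat X,K\delta(X))}(k^X)^{s_0'}d\mu\Big)^{1/s_0'}\lesssim_K\frac1{\mu(\Delta_X)},\qquad K\ge1,\label{near}\\
\int_{\Delta(x,2^{j+1}R)\setminus\Delta(x,2^jR)}|f|\,d\w^X\lesssim2^{-j\alpha}\av{|f|^{s_0}}_{\Delta(x,2^{j+1}R)}^{1/s_0},\qquad X\in B(x,R),\ j\ge2.\label{far}
\end{gather}
Summing these estimates,
\begin{equation}\label{max}
\int|f|\,d\w^X\lesssim\inf_{\Delta_X}\M_{s_0}f .
\end{equation}
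Normalize the Green function by
\[
\gamma^X(Y)=\frac{G(X,Y)\,m(B_Y)}{\delta(Y)^2\mu(\Delta_Y)},\qquad\text{so that}\qquad\gamma^Xd\lambda=\frac{G(X,\cdot)}\delta\,dm .
\]
Then \eqref{cfms} reads $\gamma^X(Y)\lesssim\av{k^X}_{\Delta_Y}$. By Jensen's inequality, \eqref{fubini} and \eqref{rh},
\begin{equation}\label{green}
\Big(\frac1{t\mu(\Delta(x,t))}\int_{\Omega\cap B(x,t)\cap\{\delta\le\theta t\}}(\gamma^X)^{s'}d\lambda\Big)^{1/s'}\lesssim\theta^{1/s'}\frac{\w^X(\Delta(x,6t))}{\mu(\Delta(x,t))}
\end{equation}
whenever $X\notin B(x,12t)$ and $0<\theta\le1$.

Finally, let $Z\subset\Omega$ satisfy $|X-Y|\ge\frac34\delta(Y)$ for $Y\in Z$. Put $Z^*=\bigcup_{Y\in Z}2B_Y$ and $G=G(X,\cdot)$. The Caccioppoli, Harnack and Moser inequalities on Whitney balls show that every subsolution $h\ge0$ in $Z^*$ satisfies
\begin{equation}\label{whitney}
\int_Z\big(h|\nabla G|+G|\nabla h|\big)\,dm\lesssim\int_{Z^*}h\gamma^Xd\lambda .
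\end{equation}

\section{Auxiliary results}\label{sec:aux}

In this section we assume (a), fix $s>s_0$, and fix a tree $S_0$. All trees are contained in $S_0$, and $u$ is a solution in $\Omega$. With $\Omega_0=\Omega_{S_0}$, define
\[
\|h\|_Q=\Big(\frac1{\ell(Q)\mu(Q)}\int_{\Omega_0\cap B_Q}|h|^sd\lambda\Big)^{1/s},\qquad\osc(Q)=\inf_{c\in\R}\|u-c\|_Q .
\]
We have $\|1\|_Q\lesssim1$, and $\|h\|_P\lesssim\|h\|_Q$ if $P$ is a child of $Q$. If $Q\in S_0$ and $2B_Y\subset W_Q$, then $|u(Y)|+e_u(Y)\lesssim\|u\|_Q$. In particular $e(Q)\lesssim\osc(Q)$. Fix $\eps_0\in(0,1/2)$ with $\|\eps_0\|_Q\le1$ for all $Q$. No constant will depend on $S_0$.

\subsection{A covering inequality}
For $N\ge20$, let $\mathcal D_N(R)$ be the family of cubes of the generation of $R$ that meet $\Delta(x_R,2^{N+3}\ell(R))$.

\begin{lemma}\label{lem:cover}
Let $T$ be a tree containing $R^{(N)}$. Let $\F\subset T\cup\Stop(T)$ be a partition of $\bigcup\mathcal D_N(R)$ into cubes of length at most $\ell(R)$. If $h\ge0$ is Borel in $\Omega$ and a subsolution in $\Omega_T\cap B_{R^{(N)}}$, then for $X\in\Omega\cap B_R\setminus\bigcup_\F B_P$,
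\begin{equation}\label{cover}
h(X)\le C\sum_{P\in\F}\frac1{\ell(P)}\int_{\Omega_0\cap B(x_P,5\ell(P))}h\gamma^Xd\lambda+C2^{-N\alpha}\|h\|_{R^{(N)}} .
\end{equation}
Moreover,
\begin{equation}\label{twoscale}
\|u\|_R\le C\Big(\sum_{P\in\F}\frac{\mu(P)}{\mu(R)}\|u\|_P^s\Big)^{1/s}+C2^{-N\alpha}\|u\|_{R^{(N)}} .
\end{equation}
The constant $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(R)$. Let $\psi^*$ be a standard cutoff equal to $1$ on $B(x_R,2^N\ell)$ and to $0$ off $B(x_R,2^{N+1}\ell)$. In $\Omega$ put $\psi=\psi^*(1-\max_\F\psi_P)$.

If $Y\in\supp\psi$, then $\hat Y$ lies in some $P\in\F$, and $\delta(Y)\ge\ell(P)$. If $\delta(Y)\ge2^N\ell/10$, then $2B_Y\subset W_{R^{(N)}}$. Otherwise $2B_Y\subset W_Q$, where $Q\in T$ is the strict ancestor of $P$ with $\ell(Q)/2\le\delta(Y)<\ell(Q)$. Thus $\supp\psi$ is compact, $(\supp\psi)^*\subset\Omega_T\cap B_{R^{(N)}}$, and $\psi=1$ near $X$. With $G=G(X,\cdot)$,
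\[
h(X)=\int A\nabla(h\psi)\cdot\nabla G=\int hA\nabla\psi\cdot\nabla G-\int GA\nabla h\cdot\nabla\psi+\int A\nabla h\cdot\nabla(G\psi),
\]
and the last term is nonpositive. (As usual, one averages the pole over a small ball, drops that term, and lets the ball shrink.) By \eqref{whitney}, the functions $\psi_P$ contribute the sum in \eqref{cover}. The function $\psi^*$ contributes at most
\[
\frac C{2^N\ell}\int_{\Omega_0\cap Z}h\gamma^Xd\lambda,\qquad Z=\{2^{N-1}\ell\le|Y-x_R|\le3\cdot2^N\ell\}.
\]
Let $Y\in Z$ and $\delta(Y)\ge2^{N-10}\ell$. Applying \eqref{cfms} and \eqref{holder} to $G(\cdot,Y)$ in $B(x_R,2^{N-3}\ell)$ gives $\gamma^X(Y)\lesssim2^{-N\alpha}/\mu(R^{(N)})$. The rest of $Z$ is covered by boundedly many balls $B$ of radius $2^{N-8}\ell$ centered on $E\setminus B(x_R,2^{N-2}\ell)$. To these \eqref{green} applies, and $\w^X(6B)\lesssim2^{-N\alpha}$. H\"older's inequality now gives \eqref{cover}.

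Take $h=|u|$. By \eqref{green} and \eqref{max}, the sum in \eqref{cover} is
\[
\lesssim\int g\,d\w^X\lesssim\inf_{\Delta_X}\M_{s_0}g,\qquad g=\sum_{P\in\F}\|u\|_P\one_{B_P}.
\]
Integrate the $s$th power over $\Omega_0\cap B_R\setminus\bigcup B_P$, using \eqref{fubini} and \eqref{dilate}. The integral of $|u|^s$ over $\Omega_0\cap\bigcup B_P$ is at most $\ell\sum\mu(P)\|u\|_P^s$. This proves \eqref{twoscale}.
\end{proof}

\subsection{Green functions adapted to a subsolution}\label{sec:flows}

\begin{definition}
A \emph{$\theta$-flow} on a tree $T$ is a triple $(G,\w,\gamma)=c\,(G(X,\cdot),\w^X,\gamma^X)$ with $c>0$, $X\notin20B_{Q_T}$, and $\w(6B_Q)\le\theta^{-1}\mu(Q)$ for all $Q\in T$. It \emph{reaches} a set $H\subset\Omega$ if every $B_Q$, $Q\in T$, contains a point $Y\in H$ with $\delta(Y)>\theta\ell(Q)$ and $\gamma(Y)>\theta$.
\end{definition}

By \eqref{green}, a flow satisfies, for $Q\in T$,
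\begin{equation}\label{flow}
\int_{\Omega\cap B_Q}\gamma\,d\lambda\lesssim_\theta\ell(Q)\mu(Q),\qquad\int_{\Omega_0\cap B_Q}|h|\gamma\,d\lambda\lesssim_\theta\ell(Q)\mu(Q)\|h\|_Q .
\end{equation}

\begin{lemma}\label{lem:piece}
For each $\eps>0$ there are $N,K,\theta$ with the following property. Let $R$ be $K$-deep in $T$. Let $h\ge0$ be Borel in $\Omega$ and a subsolution in $\Omega_T\cap B_{R^{(N)}}$, with $\|h\|_Q\le1$ for $Q\in T$. Suppose that $h(X)\ge\eps$ at some $X\in\Omega\cap B_R$ with $\delta(X)\ge\eps\ell(R)$. Then there is a set $F\subset\Delta(x_R,2^{N+4}\ell(R))$, a union of cubes of $\Stop(T)$, with $\mu(F)\ge\theta\mu(R)$, such that
\begin{equation}\label{forest}
\{Q\in T:\ell(Q)\le2^{-N}\ell(R),\ Q\cap F\ne\emptyset\}
\end{equation}
is a union of boundedly many disjoint trees, each with a $\theta$-flow that reaches $\{h>0\}$.
\end{lemma}

\begin{proof}
Choose $N$ so that $C2^{-N\alpha}\le\eps/2$ in \eqref{cover} and $2000\cdot2^{-N}<\eps$. Call \emph{initial} the descendants of length $2^{-N}\ell(R)$ of the cubes in $\mathcal D_N(R)$. Choose $K$ so that these and $R^{(N)}$ are $K$-close to $R$. Below, constants depend on $\eps$ but not on $\theta$.

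Put $(G,\w,\gamma)=\mu(R)(G(X,\cdot),\w^X,\gamma^X)$, and let $k$ be the density of $\w$ restricted to $\Delta(x_R,2^{N+5}\ell(R))$. By \eqref{near}, $\int(\M k)^{s'}d\mu\lesssim\mu(R)$. Starting with the initial cubes, stop at the first cube $P$ for which one of the following happens:
\begin{enumerate}
\item $P\notin T$;
\item $\w(6B_P)>\theta^{-1}\mu(P)$;
\item no $Y\in\Omega\cap B_P$ has $h(Y)>0$, $\delta(Y)>\theta\ell(P)$ and $\gamma(Y)>\theta$.
\end{enumerate}
Each stopping cube has $\|h\|_P\lesssim1$ and $X\notin20B_P$. By \eqref{cover} and \eqref{green},
\[
\mu(R)\lesssim\sum_Pc_P,\qquad c_P:=\frac1{\ell(P)}\int_{\Omega_0\cap B_P}h\gamma\,d\lambda\lesssim\w(6B_P)\lesssim\int_P\M k\,d\mu .
\]
On cubes of type (2), $\M k\gtrsim\theta^{-1}$, so they contribute $\lesssim\theta^{s'-1}\mu(R)$. For a cube of type (3), $h$ vanishes in $B_P$ unless $\gamma\le\theta$ or $\delta\le\theta\ell(P)$. Hence $c_P\lesssim\theta\mu(P)+\theta^{1/s'}\int_P\M k$ by \eqref{green}.

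For small $\theta$, the union $F$ of the cubes of type (1) therefore satisfies $\mu(R)\lesssim\int_F\M k$. By H\"older's inequality $\mu(F)\gtrsim\mu(R)$. A cube in \eqref{forest} is a strict ancestor of a stopping cube, so neither (2) nor (3) holds for it.
\end{proof}

\begin{lemma}\label{lem:corona}
Let $h\ge0$ be Borel in $\Omega$ and a subsolution in $\Omega_T$, with $\|h\|_Q\le1$ for $Q\in T$. Let $\mathcal A$ consist of the $Q\in T$ such that $h(X)\ge\eps$ at some $X\in\Omega\cap B_Q$ with $\delta(X)\ge\eps\ell(Q)$. Then there are disjoint trees $T_j\subset T$, each with a $\theta(\eps)$-flow that reaches $\{h>0\}$, such that their tops and $\mathcal A\setminus\bigcup T_j$ have mass $\lesssim_\eps\mu(Q_T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:layer} we may discard the cubes that are not deep. Go through the remaining $R\in\mathcal A$ in order of decreasing length. Select $R$, and let $F_R$ be the set from Lemma \ref{lem:piece}, if $\Delta(x_R,2^{N+5}\ell(R))$ misses all the sets chosen earlier. The sets $F_R$ are disjoint, and so are the families \eqref{forest}. Let $T_j$ be the trees in these families. Their tops have mass $\lesssim\sum\mu(F_R)\le\mu(Q_T)$.

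If $Q\in\mathcal A$ is deep, then $\Delta(x_Q,2^{N+5}\ell(Q))$ contains a point of some $F_R$ with $\ell(R)\ge\ell(Q)$. The cube of length $2^{-N}\ell(Q)$ containing this point is in $T$, hence in some $T_j$. So $Q\in T_j\cup\partial_{K'}T_j$ with $K'=K'(N)$, and Lemma \ref{lem:layer} finishes the proof.
\end{proof}

\subsection{Energy and martingale estimates}
In this subsection $T$ has a $\theta$-flow and $\|u\|_Q\le1$ for $Q\in T$. Constants may depend on $\theta$.

Let $T^+$ consist of the cubes $P$ within distance $10\ell(P)$ of a cube of $T$ of the same generation. Let $\F$ consist of the cubes outside $T^+$ whose parent is in $T^+$. They are disjoint, have mass $\lesssim\mu(Q_T)$, and cover the closure of $\Delta(x_{Q_T},10\ell(Q_T))$. Two further properties follow from the definition of $T^+$.
\begin{enumerate}[label=(F\arabic*)]
\item For $P\in\F$ there is $Q\in T$ with $\ell(Q)=2\ell(P)$ and $B(x_P,5\ell(P))\subset B_Q$.
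\item If $P\in\F$, $Q\in T$ and $\supp\psi_P\cap\supp\psi_Q\ne\emptyset$, then $\ell(P)<\ell(Q)$.
\end{enumerate}
For (F2), note that otherwise the ancestor of $Q$ of length $\ell(P)$ would put $P$ in $T^+$.

In $\Omega$ define $\Psi=\psi^*(1-\max_\F\psi_P)$, where now $\psi^*=1$ on $B(x_{Q_T},4\ell(Q_T))$ and $\psi^*=0$ off $B(x_{Q_T},5\ell(Q_T))$. As in Lemma \ref{lem:cover}, $\supp\Psi$ is compact, and each $Y\in\supp\Psi$ has $2B_Y\subset W_Q$ for some $Q\in T$. In particular $|u|\lesssim1$ on $\supp\Psi$. Put
\[
O_Q^\eta=\{Y\in\Omega:|Y-x_Q|<\ell(Q)/\eta,\ \delta(Y)>\eta\ell(Q)\}.
\]

\begin{lemma}\label{lem:energy}
For each $\eta\in(0,1)$ there is $K$ such that
\[
\sum_{Q\ K\text{-deep in }T}\int_{O_Q^\eta}|\nabla u|^2G\,dm\lesssim_\eta\mu(Q_T).
\]
\end{lemma}

\begin{proof}
By (F2), $\Psi=1$ on $U_Q$ when $Q$ is $10$-deep. So $\Psi=1$ on the sets $O_Q^\eta$ in the sum if $K$ is large, and these sets have bounded overlap. Testing $Lu=0$ with $uG\Psi$ and $L^\top G=0$ with $u^2\Psi$ gives
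\[
\int G\Psi\,A\nabla u\cdot\nabla u=\frac12\int u^2A\nabla\Psi\cdot\nabla G-\int uG\,A\nabla u\cdot\nabla\Psi .
\]
By \eqref{whitney}, \eqref{flow} and (F1), the right side is $\lesssim\mu(Q_T)+\sum_\F\mu(P)$.
\end{proof}

The next lemma finds nearly optimal constants in $\osc(Q)$ that vary like a martingale.

\begin{lemma}\label{lem:mart}
Suppose that the flow reaches $\Omega$. There are $\mathbf f:E\to\R^2$ and uniformly bounded numbers $v(Q)$, $Q\in\D$, and $\beta(Q)\ge0$, $Q\in T$, such that
\begin{gather*}
|v(Q)-v(Q')|\lesssim|\av{\mathbf f}_Q-\av{\mathbf f}_{Q'}|,\qquad\|\mathbf f\|_{L^2(\mu)}^2+\sum_{Q\in T}\beta(Q)^2\mu(Q)\lesssim\mu(Q_T),\\
\|u-v(Q)\|_Q\lesssim\osc(Q)+\beta(Q),\qquad Q\in T.
\end{gather*}
\end{lemma}

\begin{proof}
For a solution $h$, the field $V_h=GA\nabla h-hA^\top\nabla G$ is divergence free off the pole. For $Q\in T$ put
\[
I_h(Q)=\int\Psi\,V_h\cdot\nabla\psi_Q=-\int\psi_Q\,V_h\cdot\nabla\Psi,\qquad a_h(Q)=I_h(Q)\Big/\int\psi_Q\,d\mu .
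\]
The first expression, \eqref{whitney} and \eqref{flow} give $|a_h(Q)|\lesssim\|h\|_Q$. By linearity,
\begin{equation}\label{ac}
|a_u(Q)-c\,a_1(Q)|\lesssim\|u-c\|_Q,\qquad c\in\R .
\end{equation}
Split $\{\nabla\Psi\ne0\}\cap B(x_{Q_T},4\ell(Q_T))$ into sets $Z_P\subset\supp\psi_P$, $P\in\F$, on which $|\nabla\Psi|\le1/\ell(P)$. Let
\[
f_h=-\sum_{P\in\F}\frac{\one_P}{\mu(P)}\int_{Z_P}V_h\cdot\nabla\Psi,\qquad\mathbf f=(f_u,f_1).
\]
For $h=u$ and $h=1$, (F1) gives $\int_{Z_P}|V_h||\nabla\Psi|\lesssim\mu(P)$. So $|\mathbf f|\lesssim1$ and $\|\mathbf f\|_2^2\lesssim\mu(Q_T)$. Since $|\psi_Q-\av{\psi_Q}_P|\lesssim\ell(P)/\ell(Q)$ on $Z_P$, also
\[
\Big|I_h(Q)-\int\psi_Qf_h\,d\mu\Big|\lesssim\beta_0(Q)\mu(Q):=\sum_{\substack{P\in\F\\ \supp\psi_P\cap\supp\psi_Q\ne\emptyset}}\frac{\ell(P)}{\ell(Q)}\mu(P).
\]
By (F2), $\beta_0\lesssim1$ and $\sum_T\beta_0(Q)\mu(Q)\lesssim\mu(Q_T)$. In the same way, \eqref{riesz} gives
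\[
\Big|I_1(Q)-\int\psi_Q\,d\w\Big|\lesssim\int_\Omega(1-\Psi)|\nabla\psi_Q||\nabla G|\,dm\lesssim\beta_0(Q)\mu(Q).
\]
If $Q$ is deep, the flow provides a point $Y$ for a descendant of $Q$ ten generations down. By \eqref{cfms}, $\int\psi_Q\,d\w\ge\w(\Delta_Y)\gtrsim\mu(Q)$. Hence there is $c_0>0$ such that $a_1(Q)\ge c_0$ outside a family of mass $\lesssim\mu(Q_T)$.

On that family put $\beta=1$. Elsewhere put $\beta(Q)=\beta_0(Q)+|\tilde{\mathbf f}_Q-\av{\mathbf f}_Q|$. Lemma \ref{lem:LP} gives the bound for $\beta$. Let $v(Q)=\Phi(\av{\mathbf f}_Q)$, where $\Phi(a,b)=a/\max\{b,c_0\}$ is Lipschitz on bounded sets. When $a_1(Q)\ge c_0$ we have $|v(Q)-a_u(Q)/a_1(Q)|\lesssim\beta(Q)$, and \eqref{ac} gives the last claim. For the other cubes it is trivial.
\end{proof}

\subsection{Three sides are rare}

\begin{lemma}\label{lem:three}
Assume {\rm(G1)}. Let $T$ be a tree, $0<\theta<1$, and $0<\eta\le\frac\theta{10}\min_T\ell(Q)$. Let $\chi:\R^{n+1}\to\{1,2,3\}$ be locally constant on $\{Y\in11B_{Q_T}:\delta(Y)>\eta\}$. Suppose that each $B_Q$, $Q\in T$, contains points of all three colors with $\delta>\theta\ell(Q)$. Then $T$ has mass $\lesssim_\theta\mu(Q_T)$.
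\end{lemma}

\begin{proof}
By Lemma \ref{lem:layer}, it suffices to show that no cube is $K$-deep when $K$ is large in terms of $\theta$. Suppose that $Q$ is, and rescale so that $\ell(Q)=1$. Let $B=11B_Q$, and let $\mathcal Q\subset T$ consist of the cubes $P$ that meet $3B_Q$ and have $1/K\le\ell(P)\le1$. Cover $B\cap\{\delta\le\eta\}$ by $C\eta^{-n}$ balls of radius $2\eta$ centered on $E$, and recolor these balls with color $3$. Each $P\in\mathcal Q$ still has balls $B_1,B_2,B_3$ of colors $1,2,3$, with centers in $B_P$ and radius $\theta\ell(P)/2$.

For $P=Q$, every segment from $B_1$ to $B_2$ passes within $\eta$ of $E$. Project along the line through the two centers. For each generation of $\mathcal Q$, the projections of the balls $B(x_P,3\ell(P))$ cover an $n$-dimensional disc of radius $\theta/2$. Therefore
\begin{equation}\label{lower}
\sum_{P\in\mathcal Q}\ell(P)^n\gtrsim_\theta\log K .
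\end{equation}

Call a pair $(X,Y)$ \emph{bad} if, for $j=1$ or $j=2$, the points $X$ and $Y'=Y+j(Y-X)$ lie in $B$ and $\chi(X)\ne\chi(Y)\ne\chi(Y')$. Fix $P\in\mathcal Q$ and points $X_i\in B_i$. The points
\[
X_1'=3X_2-2X_3,\qquad X_3'=3X_2-2X_1,\qquad Z=2X_1-X_1'=2X_3-X_3'
\]
lie in $B$. If neither $(X_3,X_2)$ nor $(X_1',X_1)$ is bad, then $\chi(X_1')=2$ and $\chi(Z)=1$. If neither $(X_1,X_2)$ nor $(X_3',X_3)$ is bad, then $\chi(X_3')=2$ and $\chi(Z)=3$. So one of the four pairs is bad.

Each pair is a surjective linear image of $(X_1,X_2,X_3)$. Hence the bad pairs in $6B_P\times6B_P$ have Lebesgue measure $\gtrsim_\theta\ell(P)^{2n+2}$. This remains true if we require $|X-Y|\ge c_\theta\ell(P)$, and then these sets of pairs have bounded overlap. In polar coordinates,
\[
\sum_{P\in\mathcal Q}\ell(P)^n\lesssim_\theta\iint_{\rm bad}\frac{dX\,dY}{|X-Y|^{n+2}}=\int_{\mathbb S^n}\int_B\int_0^\infty\one_{\rm bad}(Y-t\xi,Y)\,\frac{dt}{t^2}\,dY\,d\xi .
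\]
Fix a line of direction $\xi$. If $(Y-t\xi,Y)$ is bad, then $Y$ lies between two consecutive color changes, at a distance $l\le3t$ from each other. Each such interval contributes at most $l\cdot3/l=3$. There are at most two color changes for each small ball that the line meets. Integrating over the parallel lines bounds the right side by $C\eta^{-n}\eta^n$. This contradicts \eqref{lower} for large $K$.
\end{proof}

\begin{proposition}\label{prop:key}
Assume {\rm(G1)}. If $\|u\|_Q\le1$ on a tree $T$, then for every $\eps>0$,
\[
\sum_{Q\in T:\ \osc(Q)\ge\eps}e(Q)^2\mu(Q)\lesssim_\eps\mu(Q_T).
\]
\end{proposition}

\begin{proof}
Since $e(Q)\lesssim1$, we may discard any family of mass $\lesssim_\eps\mu(Q_T)$.

\emph{Step 1: two flows.} Let $Q$ be deep, $\osc(Q)\ge\eps$ and $X\in U_Q$. Then $|u(X)|\lesssim1$. For a small dyadic $\tau=\tau(\eps)$, cover $B_Q\cap\{\delta\le\tau\ell(Q)\}$ by balls $B_P$ with $P\in T$ and $\ell(P)=\tau\ell(Q)$. This gives
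\[
\|(u-u(X))\one_{\{\delta\le\tau\ell(Q)\}}\|_Q\le C\tau^{1/s}\le\eps/2.
\]
So, for some $\eps'=\eps'(\eps)$, there is $Y\in\Omega\cap B_Q$ with $\delta(Y)\ge\eps'\ell(Q)$ and $|u(Y)-u(X)|\ge4\eps'$. For some $t\in\eps'\mathbb Z$ with $|t|\lesssim1$, one of the two values is at most $t-\eps'$ and the other is at least $t+2\eps'$.

There are boundedly many such $t$, so we fix one. Apply Lemma \ref{lem:corona} to small multiples of $(u-t-\eps')_+$ and $(t-u)_+$. A nonempty intersection of trees from the two families is a tree, whose top is the top of one of them. These tops have mass $\lesssim\mu(Q_T)$. It thus suffices to treat a tree $S$ with two $\theta$-flows, reaching $\{u>t+\eps'\}$ and $\{u<t\}$. Let $G$ and $\gamma$ denote the sums of the two. By Lemmas \ref{lem:layer} and \ref{lem:energy}, it is enough to find $\eta$ such that
\begin{equation}\label{claim}
e_u(X)^2\mu(Q)\lesssim\int_{O_Q^{\eta/2}}|\nabla u|^2G\,dm,\qquad Q\text{ deep in }S,\ X\in U_Q .
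\end{equation}

\emph{Step 2: proof of \eqref{claim}.} Call a component of $O=O_Q^\eta$ \emph{high} if it contains a point with $\gamma>\theta$ and $u>t+\eps'$, and \emph{low} if it contains a point with $\gamma>\theta$ and $u<t$. The set $O$ is covered by $C_\eta$ Whitney balls. So $\gamma\gtrsim_\eta1$ on high and low components, by Harnack's inequality. At each of their points $Y$,
\[
e_u(Y)^2\mu(Q)\lesssim_\eta\int_{B_Y}|\nabla u|^2G\,dm .
\]
This gives \eqref{claim} if the component $V$ of $X$ is high or low. It also gives \eqref{claim} if some component is both high and low, because by the Poincar\'e and Moser inequalities that component contains a point with $e_u(Y)\gtrsim_\eta\eps'$.

It remains to exclude the other case. Color the high components $1$, the low components $2$, and the rest of $\R^{n+1}$, including $V$, with color $3$. For a large integer $J$, apply Lemma \ref{lem:piece} to $R=Q$, $h=\eps_0\one_V$ and the tree $\{P\in S:\ell(P)\ge2^{-J}\ell(Q)\}$. This is allowed if $\eta$ is small in terms of $J$, since $h$ is locally constant in $O$. The constants $N$ and $\theta_0$ that we obtain do not depend on $J$.

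As $Q$ is deep, the family \eqref{forest} has mass at least $(J-N)\theta_0\mu(Q)$. For each of its cubes $P$, the ball $B_P$ contains a point of $V$ with $\delta>\theta_0\ell(P)$. The two flows provide points of colors $1$ and $2$ with $\delta>\theta\ell(P)$. For small $\eta$, Lemma \ref{lem:three} bounds the mass by $C\mu(Q)$, with $C$ independent of $J$. Choosing first $J$, then $\eta$, and then the depth of $Q$, we reach a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Proof of (i)$\iff$(ii)}\label{sec:ab}
This is standard. By \eqref{max}, (a) implies (b)$_p$ for $p>s_0$. We check that (b)$_p$ implies (a) with some $s_0<p$.

Let $0\le f\in C_c(\Delta(x,R))$ with $\|f\|_p^p=\mu(\Delta(x,R))$, and let $u=u_f$. Since $u(Y)^p\mu(\Delta_Y)\le\|\N u\|_p^p$, doubling gives $u\lesssim(R/\delta)^\kappa$ in $\Omega\cap B(x,3R)$ for some $\kappa$. Let $\zeta$ be the distance to the complement of $\{R<|Y-x|<3R\}$, and let $Y$ maximize $\zeta^\kappa u$. If the maximum is positive, then $u\le2^\kappa u(Y)$ on $B(Y,\zeta(Y)/2)$, and \eqref{holder} forces $\delta(Y)\gtrsim\zeta(Y)$. Hence $\zeta^\kappa u\lesssim R^\kappa$, so $u\lesssim1$ on $\Omega\cap\partial B(x,2R)$.

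On that sphere $\w^Y(\Delta(x,CR))\ge1/2$ for large $C$, by \eqref{holder}. The maximum principle gives $u(X)\lesssim\w^X(\Delta(x,CR))$ for $X\notin B(x,2R)$. By duality, $k^X$ exists and satisfies a weak reverse H\"older inequality with exponent $p'$ and dilation $C$. Gehring's lemma for doubling measures \cite[Chapter 3]{BB} raises the exponent above $p'$. A covering by smaller balls then gives \eqref{rh}.

\subsection{The Carleson estimate on a tree}

\begin{proposition}\label{prop:main}
Assume {\rm(a)} and let $r\ge2$. Suppose that {\rm(G2)} holds, or that {\rm(G1)} holds and $r>s_0$. If $u$ is a solution in $\Omega$ and $|u|\le1$ on $\Omega_{S_0}$ for a tree $S_0$, then
\[
\sum_{Q\in S_0}e(Q)^r\mu(Q)\lesssim\mu(Q_{S_0}).
\]
\end{proposition}

After multiplying $u$ by $\eps_0$, we have $\|u\|_Q\le1$ for all $Q$, and $e(Q)\lesssim1$ on $S_0$.

\begin{proof}[Proof under {\rm(G2)}]
It suffices to take $r=2$. Let $\theta<1/100$ be admissible in Lemma \ref{lem:corona} for $\eps_0$. Let $T$ be the intersection of $S_0$ with one of the trees that Definition \ref{def:pu} gives for $\theta$ and $Q_{S_0}$. For each color $i$, the function $\eps_0\one_{\{\chi=i\}}$ is locally constant in $\Omega_T$, so Lemma \ref{lem:corona} applies to it. If $Q$ is deep in one of the resulting trees and $X\in U_Q$ has color $i$, then $\gamma(X)\gtrsim1$ by Harnack's inequality. Thus $e_u(X)^2\mu(Q)\lesssim\int_{B_X}|\nabla u|^2G\,dm$. Now sum, using Lemmas \ref{lem:layer} and \ref{lem:energy}.
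\end{proof}

\begin{proof}[Proof under {\rm(G1)}]
Fix $s_0<s<s_1<r$. By Lemma \ref{lem:corona} with $h=\eps_0$, it suffices to treat a tree $S$ with a flow that reaches $\Omega$. Take $v$ and $\beta$ from Lemma \ref{lem:mart}, and put
\[
D(Q)=\|u-v(Q)\|_Q\lesssim1 .
\]
Fix $N$ so that $C2^{-N\alpha}\le1/4$ in \eqref{twoscale}. Fix $K$ so that $R^{(N)}$ and the cubes of $\mathcal D_N(R)$ are $K$-close to $R$. By Lemmas \ref{lem:layer} and \ref{lem:LP}, we may enlarge $\beta$ so that $|v(Q)-v(Q')|\le\beta(Q)$ for $K$-close cubes, and so that $\beta(Q)\ge D(Q)$ when $Q$ is not $K$-deep in $S$.

Let $M$ be large. Constants depend on $M$ only where this is shown. Call $Q\in S$ \emph{negligible} if $D(Q)\le M^2\beta(Q)$. The sum of $D(Q)^r\mu(Q)$ over negligible cubes is $\lesssim_M\mu(Q_S)$. The other cubes are $K$-deep and satisfy $\osc(Q)\gtrsim D(Q)$.

\emph{Step 1: principal cubes.} Declare $Q_S$ principal. For a principal cube $R$, let $T(R)\subset S$ be the largest tree with top $R$ on which
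\[
M^{-2}D(R)\le D(Q)\le M^2D(R),\qquad|v(Q)-v(R)|\le M^{-2}D(R).
\]
The cubes of $\Stop(T(R))$ are the \emph{exits} of $R$. Those that lie in $S$ are declared principal. Apply Proposition \ref{prop:key} on $T(R)$ to $(u-v(R))/(CM^2D(R))$, with $\eps\simeq M^{-4}$. It shows that the non-negligible cubes of $T(R)$ contribute $\lesssim_MD(R)^r\mu(R)$. (If $D(R)=0$ there are none.) So it suffices to prove
\begin{equation}\label{Sigma}
\Sigma:=\sum_{R\text{ principal}}D(R)^r\mu(R)\lesssim_M\mu(Q_S).
\end{equation}

For an exit $P$ of $R$, let $j(P)=|v(P)-v(R)|+\one_{\{P\notin S\}}$. These numbers are bounded and $r\ge2$. By the orthogonality of martingale differences,
\begin{equation}\label{jumps}
\sum_{\text{exits }P}j(P)^r\mu(P)\lesssim\mu(Q_S).
\end{equation}
Call $P$ \emph{low} if $D(P)<M^{-2}D(R)$, and \emph{high} if $P\in S$ and $D(P)>M^2D(R)$. Every other exit has $D(P)\lesssim M^4j(P)$. Let $\Sigma_h$ be the part of $\Sigma$ that comes from non-negligible high exits. Then
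\begin{equation}\label{Sigmah}
\Sigma\le C_M\mu(Q_S)+M^{-2r}\Sigma+\Sigma_h .
\end{equation}

\emph{Step 2: one high exit.} For a principal cube $R'$, define
\[
g_{R'}=\sum D(P)\one_P,\qquad b_{R'}=\sum j(P)\one_P,
\]
where $P$ runs over the exits of $R'$ and over their exits. Let $R$ be a non-negligible high exit and $t=D(R)$. We claim that some $P_0\in\mathcal D_N(R)$, lying in the tree $T(R')$, say, satisfies
\begin{equation}\label{oneexit}
t^r\le C_M\av{b_{R'}^{s_1}}_{P_0}^{r/s_1}+CM^{-\kappa}\Big(\av{g_{R'}^{s_1}}_{P_0}^{r/s_1}+D(R')^r\Big),\qquad\kappa=r(1-s/s_1).
\end{equation}

If $Q$ is one of the first $N$ ancestors of $R$, then $t\lesssim D(Q)+\beta(R)$, and so $t\lesssim D(Q)$. For large $M$, $R$ is therefore not a high exit of such a $Q$. Hence $R^{(N)}$ lies in the tree from which $R$ exits, and $D(R^{(N)})\le t$.

If $D(R')\ge Mt$ for some $P_0\in\mathcal D_N(R)$, then \eqref{oneexit} holds. Suppose that this is not so. Partition each $P_0$ by the exits of its principal cube $R'$. Then replace each high exit $P$ with $t/M<D(P)<Mt$ by its own exits. Every cube $P$ of the resulting family $\F$ satisfies
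\[
D(P)\le t/M,\qquad\text{or}\qquad D(P)\ge Mt,\qquad\text{or}\qquad D(P)\lesssim M^4j(P).
\]
Also $|v(P)-v(R')|\le b_{R'}$ on $P$, while $|v(R')-v(P_0)|\le t/M$ and $|v(P_0)-v(R)|\le t/M^2$. So at every point of $P$,
\[
\|u-v(R)\|_P\lesssim t/M+M^4b_{R'}+g_{R'}\one_{\{g_{R'}\ge Mt\}} .
\]
Apply \eqref{twoscale} to $u-v(R)$. Its last term is at most $\frac14(t+Ct/M^2)$. For large $M$ we absorb this and the terms $t/M$. We find a $P_0$ with
\[
t\lesssim M^4\av{b_{R'}^s}_{P_0}^{1/s}+\big((Mt)^{s-s_1}\av{g_{R'}^{s_1}}_{P_0}\big)^{1/s}.
\]
This implies \eqref{oneexit}.

\emph{Step 3: summation.} The cube $P_0$ in \eqref{oneexit} belongs to $\partial_KT(R')$, since either $R\notin T(R')$ or $P_0=R=R'$. It arises from boundedly many $R$, and $\mu(R)\simeq\mu(P_0)$. As $r/s_1>1$, Lemma \ref{lem:layer} and \eqref{jumps} give
\begin{align*}
\Sigma_h&\le\sum_{R'}\Big[C_M\int b_{R'}^r\,d\mu+CM^{-\kappa}\Big(\int g_{R'}^r\,d\mu+D(R')^r\mu(R')\Big)\Big]\\
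&\le C_M\mu(Q_S)+CM^{-\kappa}\Sigma .
\end{align*}
The sum $\Sigma$ is finite. For large $M$, this and \eqref{Sigmah} give \eqref{Sigma}.
\end{proof}

\subsection{Proof of (b)$_p\implies$(c)$_r$, (d)$_r$}
By \S\ref{sec:ab} we may take $s_0<p$, so Proposition \ref{prop:main} applies in the stated ranges of $r$. Since $\nu(U_Q)\lesssim\mu(Q)$, it gives (c)$_r$.

For (d)$_r$, fix a finite family $\mathcal G\subset\D$ and put
\[
\sigma^r=\sum_{Q\in\mathcal G}e(Q)^r\one_Q,\qquad u^*(x)=\sup_{Q\ni x}\sup_{W_Q}|u|.
\]
The set $\{\sigma>t\}$ is the union of the maximal cubes $R$ with $\sum_{Q\in\mathcal G,\,Q\supset R}e(Q)^r>t^r$. The descendants of $R$ that meet $\{u^*\le\eps t\}$ form a possibly infinite tree, on whose region $|u|\le\eps t$. Proposition \ref{prop:main}, applied to its truncations, and Chebyshev's inequality give
\[
\mu\{\sigma>2t,\ u^*\le\eps t\}\lesssim\eps^r\mu\{\sigma>t\}.
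\]
Hence $\|\sigma\|_q\lesssim\|u^*\|_q$, uniformly in $\mathcal G$. Change of aperture gives $\|u^*\|_q\lesssim\|\N u\|_q$. Finally $(\Sq_ru)^r\lesssim\sum_Qe(Q)^r\one_{B_Q}$, so \eqref{dilate} gives (d)$_r$.

\subsection{Proof that (a) and (d)$_r$ imply (e)$_r$}\label{sec:bmo}
Let $\|f\|_{\BMO}=1$, $B=B(x,R)$, $\Delta=\Delta(x,8R)$ and $c=\av f_\Delta$. Write $u_f-c=u_1+u_2$, where $u_1$ has data $f_1=(f-c)\one_\Delta$. For $q>\max\{r,s_0\}$, (d)$_r$, \eqref{max} and the John--Nirenberg inequality give
\[
\int_{\Omega\cap B}e_{u_1}^r\,d\nu\le\int_\Delta(\Sq_ru_1)^rd\mu\lesssim\mu(\Delta)^{1-r/q}\|f_1\|_q^r\lesssim\mu(\Delta).
\]
By \eqref{far}, $|u_2|\lesssim\sum_jj2^{-j\alpha}\lesssim1$ in $2B$. Then \eqref{holder} and Caccioppoli's inequality give $e_{u_2}\lesssim(\delta/R)^\alpha$ in $B$. So $\int_{\Omega\cap B}e_{u_2}^r\,d\nu\lesssim\mu(\Delta)$ as well.

\subsection{Proof of (iii)$\implies$(ii)}\label{sec:converse}
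By (e)$_r$ and the interior estimates, $u_f$ varies by at most $Cl\|f\|_{\BMO}$ along a Harnack chain of length $l$. We first show that for all $\eps,K>0$ there is $\eta>0$ such that, for compact $F$,
\begin{equation}\label{small}
F\subset\Delta(\hat X,K\delta(X)),\quad\mu(F)\le\eta\mu(\Delta_X)\quad\implies\quad\w^X(F)\le\eps .
\end{equation}
Normalize $\delta(X)=1$, and fix a small $\tau$. Let $Y_1$ be the point of the segment $[X,\hat X]$ with $\delta(Y_1)=\tau$.

Suppose first that $E$ meets the shell $\{1/10\le|Y-\hat X|\le1\}$. Follow a path in the shell from $X$ to $E$, and let $Y_2$ be its first point with $\delta=\tau$. Both $Y_i$ are joined to $X$ by chains of length at most $C_\tau$. Write $F=F_1\cup F_2$, with $F_i$ compact and $\dist(F_i,Y_i)\ge1/22$. There are $f_i\in C_c(E)$ with $\one_{F_i}\le f_i\le1$ that vanish on $B(Y_i,1/50)$ and whose $\BMO$ norm tends to $0$ with $\eta$. Indeed, as in \cite{HL}, one mollifies $(1+c\log\M\one_O)_+$, where $O$ is a small neighborhood of $F_i$. By the Coifman--Rochberg theorem this function has norm $\lesssim c$, and it has the required support when $\eta$ is small in terms of $c$ and $K$. By \eqref{holder},
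\[
\w^X(F_i)\le u_{f_i}(X)\le C\tau^\alpha+C_\tau\|f_i\|_{\BMO},
\]
and \eqref{small} follows.

If $E$ misses the shell, the point $Y_1$ still handles $F\setminus B(\hat X,1)$. Let $F_2=F\cap B(\hat X,1)$ and $d=\max_{\Delta(\hat X,1)}|y-\hat X|$. If $d=0$, then $F_2$ is empty for small $\eta$. Otherwise the maximum principle bounds $\w^X(F_2)$ by the supremum of $\w^{X'}(F_2)$ over $X'\in\Omega$ with $|X'-\hat X|=3d$. Such poles fall under the first case, and $\mu(\Delta_{X'})\simeq\mu(\Delta_X)$. This proves \eqref{small}.

For $O\subset E$ open, let $O^*=\{\M\one_O>\eta\}$, and let $\mathcal U$ be the open set $\{X\in\Omega:\Delta_X\not\subset O^*\}$. For small $\eta$, \eqref{small} and \eqref{holder} give $\w^X(O)\le2\eps$ in $\mathcal U$. On $\Omega\cap\partial\mathcal U$ we have $\w^X(O^*)\ge\w^X(\Delta_X)\gtrsim1$, and the closure of $\mathcal U$ misses $O$. Fix $\eps$ small. The maximum principle, applied to compact subsets of $O$, gives $\w^X(O)\le\frac12\w^X(O^*)$ in $\mathcal U$. Iterating $O\mapsto O^*$, we find that $u(X)=\w^X(O)$ satisfies
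\[
\mu\{\N u>2^{-j}\}\le(C/\eta)^j\mu(O),\qquad j\ge1.
\]
This is a restricted weak type estimate for some finite exponent. Interpolation with $L^\infty$ gives (ii). The proof of Theorem \ref{thm:main} is complete. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first work in $\mathbb C$. The boundary will consist of circles of discs, repeated at all scales. Seen from outside a circle, elliptic measure will have bounded density. Seen from inside, it will have one power singularity. Put $a=1/r$.

\subsection{The domain}
Let $N_k=4^{|k|}N_*$ for $k\in\mathbb Z$, where $N_*$ is a large integer. Let $R_0=1$ and $R_{k+1}=R_k/N_k$. A disc $D=B(c,R_k)$ of generation $k$ has $N_k$ children, of radius $R_{k+1}$, centered at $c+R_kz_j$, where $z_j=e^{2\pi ij/N_k}$. Start from $D_0=B(0,1)$, choose a parent, a grandparent and so on, and take all their descendants. Put
\[
E=\bigcap_k\ \bigcup_{D\text{ of generation }k}\tfrac{11}{10}\overline D,\qquad E_D=E\cap\tfrac{11}{10}\overline D,\qquad\Omega=\mathbb C\setminus E .
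\]
The triples of the children of $D$ are disjoint and lie in $\frac{11}{10}D$. Let $\mu$ be the measure with $\mu(E_D)=R_k$. For $R_{k+1}\le t\le R_k$, a ball of radius $t$ centered on $E$ meets $\simeq t/R_{k+1}$ of the sets $E_{D'}$ of generation $k+1$. It follows that $E$ is $1$-Ahlfors regular and $\mu\simeq\mathcal H^1|_E$. So $\Omega$ has corkscrews, and it is connected because $E$ is totally disconnected.

For a disc $D$ of generation $k$ we use the coordinate $z=(X-c)/R_k$, and write $N=N_k$ and $\tau=N^{-1/2}$. Its \emph{ring} is $\{6/5\le|z|\le4/3\}$. Its \emph{cell} is $\{|z|<6/5\}\setminus\bigcup_j\overline B(z_j,\frac4{3N})$. Its \emph{room} is the part $\mathcal R=\{|z|<1-3/N\}$ of the cell. The rings and cells partition $\Omega$.

\subsection{The operator outside the rooms}

\begin{lemma}\label{lem:W}
There are symmetric uniformly elliptic matrices on the rings and a continuous function $W$ on $\Omega$ with the following properties. We have $W\simeq\delta$ outside the rooms, and $W\simeq R_{k+1}$ in the rooms of generation $k$. The function $W$ is a supersolution for every elliptic $A$ that equals these matrices on the rings and equals the identity on the part $|z|\ge e^{-4\tau}$ of each cell.
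\end{lemma}

\begin{proof}
Let $g_N(z)=\log|z^N-1|-\log|z|$. On $|z|\le e^{-\tau}$ it differs from $\log(1/|z|)$ by less than $\tau/2$. There we replace it by $\min\{g_N,2\tau\}$. The new $g_N$ is superharmonic in the cell and constant for $|z|\le e^{-3\tau}$. In the cell,
\begin{equation}\label{gN}
g_N=(N-1)\log^+|z|+O(1).
\end{equation}

Consider the ring of the $j$th child, with its coordinate $\zeta=N(z-z_j)$. Put $\varrho=|\zeta|$ and $N'=N_{k+1}$. The functions
\[
g^-(\zeta)=\frac{g_{N'}(\zeta)}{N'-1},\qquad g^+(\zeta)=g_N(z_j+\zeta/N)
\]
are harmonic near the ring, and both have flux $2\pi$ across it. For large $N_*$ they are $C^1$-close to $\log\varrho$ and to a rotation of $\log|e^\zeta-1|$, respectively. The Bernoulli series gives, for $\varrho\le4/3$,
\[
\varrho\,\partial_\varrho\log|e^\zeta-1|=\operatorname{Re}\frac\zeta{1-e^{-\zeta}}\ge1-\frac23-\frac{\pi^2}3\sum_{l\ge1}\Big(\frac2{3\pi}\Big)^{2l}>\frac16 .
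\]
So $\partial_\varrho g^\pm\ge c>0$. Fix a large constant $M\ge\sup|g^\pm-\log\varrho|$. The difference $g^+-g^-$ has a bounded single-valued conjugate $q$, with $\nabla^\perp q=\nabla(g^+-g^-)$.

Divide the ring into three annuli of equal width. On each, let $\chi(\varrho)$ increase smoothly from $0$ to $1$ and be constant near the ends. From the inside outwards, define
\[
\begin{array}{ll}
\tilde g=(1-\chi)g^-+\chi(\log\varrho+M),&V=\nabla g^-;\\[2pt]
\tilde g=\log\varrho+M,&V=\nabla g^-+\nabla^\perp(\chi q);\\[2pt]
\tilde g=(1-\chi)(\log\varrho+M)+\chi(g^++2M),\qquad&V=\nabla g^+ .
\end{array}
\]
The field $V$ is divergence free, and $V$ and $\nabla\tilde g$ are bounded. Moreover $V\cdot\nabla\tilde g\ge c$. In the first and third annuli this holds because the terms with $\chi'$ are nonnegative. In the second it holds because the radial part of $V$ is $(1-\chi)\partial_\varrho g^-+\chi\partial_\varrho g^+$. Therefore
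\[
A=\frac{V\otimes V}{V\cdot\nabla\tilde g}+I-\frac{\nabla\tilde g\otimes\nabla\tilde g}{|\nabla\tilde g|^2}
\]
is symmetric and uniformly elliptic, $A\nabla\tilde g=V$, and $A=I$ near both edges of the ring.

Let $b_0=1$ and $b_{k+1}=b_kN_{k+1}/(N_{k+1}-1)$. Then $b_k\simeq1$, since $\sum1/N_k<\infty$. Let $c_k=2M\sum_{l\ge k}b_lR_{l+1}$. Define $W=c_k+b_kR_{k+1}g_N$ in the cells of generation $k$, and $W=c_{k+1}+b_kR_{k+1}\tilde g$ in the rings of their children. The formulas agree near both edges of each ring, so $W$ is a supersolution. For large $M$, its size follows from \eqref{gN} and from $\tilde g\simeq1$.
\end{proof}

Let $A$ be symmetric, uniformly elliptic and as in the lemma, and let $Y$ lie outside the rooms. On $\partial B(Y,\delta(Y)/2)$ we have $G(Y,\cdot)\lesssim1$ and $W\gtrsim\delta(Y)$. (If this circle enters a room of generation $k$, then $\delta(Y)\simeq R_{k+1}$.) Outside the circle, the maximum principle gives $G(Y,\cdot)\lesssim W/\delta(Y)\lesssim\delta/\delta(Y)$. By \eqref{riesz} and \eqref{whitney}, $\w^Y(\Delta(y,t))\lesssim t/\delta(Y)$ for small $t$. Thus
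\begin{equation}\label{outside}
k^Y\lesssim1/\delta(Y)\quad\text{on }E,\qquad Y\text{ outside the rooms}.
\end{equation}

\subsection{The operator in the rooms}
Let $z_*=1-3/N$. The map $\phi(z)=i(z_*-z)/(z_*+z)$ sends $\mathcal R$ conformally onto the upper half-plane, where we use polar coordinates $(\varrho,\vartheta)$. On the sector $\{12\tau<\varrho<1,\ |\vartheta-\pi/2|<\pi/4\}$ take the matrix
\[
\kappa\,e_\varrho\otimes e_\varrho+\kappa^{-1}e_\vartheta\otimes e_\vartheta,\qquad\kappa=(2-a)/a,
\]
and pull it back by $\phi$. On the rest of the cell take $A=I$. On the sector, $1-|z/z_*|^2\ge\operatorname{Im}\phi>8\tau$, so $|z|<e^{-4\tau}$ as Lemma \ref{lem:W} requires. This completes the definition of $L$.

\begin{lemma}\label{lem:room}
The elliptic measure of $\mathcal R$ with pole $0$ has density $\simeq(|z-z_*|+\tau)^{a-1}$, uniformly in $N$.
\end{lemma}

\begin{proof}
Let $\Theta(0)=0$, with $\Theta'=2-a$ on $(\pi/4,3\pi/4)$ and $\Theta'=a$ elsewhere, so that $\Theta(\pi)=\pi$. If the sector is extended down to $\varrho=0$, then $H=\varrho^a\sin\Theta(\vartheta)$ is a solution in the half-disc $\{\varrho<1\}$. Let $\tilde H$ solve the actual equation there, with the boundary values of $H$. Then
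\[
\int|\nabla(\tilde H-H)|^2\lesssim\int_{\varrho<12\tau}|\nabla H|^2\lesssim\tau^{2a}.
\]
For $\varrho>12\tau$ the difference is a solution vanishing on the real axis. The Poincar\'e and Moser inequalities give $|\tilde H-H|\lesssim\tau^a$ on $\varrho=24\tau$, and the maximum principle extends this to $\varrho\ge24\tau$. With Harnack's inequality, $\tilde H(i\varrho)\simeq\varrho^a$ for $\tau\le\varrho\le1/2$. By the boundary Harnack principle \cite{K}, the Green function with pole $i$ satisfies the same estimate.

A boundary point at distance $d$ from $z_*$ has a neighborhood of radius $\simeq d+\tau$ in which $A=I$. So the density there is $\simeq(d+\tau)^a/(d+\tau)$.
\end{proof}

This density satisfies the reverse H\"older inequality with exponent $p'$ for every $p>r$. The classical theory in a disc \cite{K} now gives two facts. First, if $u\ge0$ is a solution in $\Omega$ and $Y\in\mathcal R$, then
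\begin{equation}\label{roommax}
u(Y)\lesssim_p\sup_I\Big(\fint_Iu^p\Big)^{1/p}.
\end{equation}
Here $I$ runs over the arcs of $\partial\mathcal R$ centered at a point nearest to $Y$, of length at least $\dist(Y,\partial\mathcal R)$. Second, let $X_t=\phi^{-1}(it)$, and let $I_\eps$ be the arc of length $\eps$ centered at $z_*$. By change of pole,
\begin{equation}\label{roomlow}
\w_{\mathcal R}^{X_t}(I_\eps)\simeq(\eps/t)^a,\qquad\tau\le\eps\le t\le1 .
\end{equation}

\subsection{Proof of (b)$_q$ for $q>r$}\label{sec:solv}
Fix $p\in(r,q)$. Let $0\le f\in C_c(E)$ and $u=u_f$. For large $K$, the part of $u$ with data outside $\Delta(\hat Y,K\delta(Y))$ lies between $0$ and $u$. By \eqref{holder} and the boundary Moser estimate, its value at $Y$ is at most $CK^{-\alpha}$ times the average of $u$ over $B(\hat Y,K\delta(Y))$. Using \eqref{fubini}, we get for $y\in\Delta_Y$
\begin{equation}\label{split}
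u(Y)\le\int_{\Delta(\hat Y,K\delta(Y))}f\,d\w^Y+CK^{-\alpha}\M(\N u)(y).
\end{equation}
Put $g=C_Kf+CK^{-\alpha}\N u$. If $Y$ is outside the rooms, \eqref{outside} gives $u(Y)\le\inf_{\Delta_Y}\M g$.

This applies on the boundary of each room, where $\delta\simeq R_{k+1}$. So \eqref{roommax} gives $u(Y)\lesssim\inf_{\Delta_Y}\M_p\M g$ in the room. (By Harnack's inequality one may assume here that $\dist(Y,\partial\mathcal R)\ge R_{k+1}$.) With $\mathcal T=\M_p\M$ we have shown
\begin{equation}\label{absorb}
\N u\le C_K\mathcal Tf+CK^{-\alpha}\mathcal T(\N u).
\end{equation}
The operator $\mathcal T$ is monotone, sublinear, and bounded on $L^q$ and $L^\infty$, and $\N u$ is bounded. For large $K$, iteration gives $\N u\le C_K\sum_{j\ge0}(CK^{-\alpha})^j\mathcal T^{j+1}f$. Hence $\|\N u\|_q\lesssim\|f\|_q$.

\subsection{Failure of the Carleson estimate}
Let $\eps_k=1/(k\log^2k)$ for $k\ge k_0$, where $k_0$ is large. Then $\eps_k\ge N_k^{-1/2}$. For a descendant $D$ of $D_0$ of generation $k\ge k_0$, let $F_D$ be the union of the sets $E_{D'}$ over the children with $|z_j-1|\le\eps_k$. It is compact and open in $E$, and $\mu(F_D)\lesssim\eps_kR_k$. Let $u_D(X)=\w^X(F_D)$, and write $\eps=\eps_k$.

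We have $u_D\gtrsim1$ on $I_\eps$, because $\Delta_Y\subset F_D$ there. By \eqref{roomlow}, $u_D(X_t)\gtrsim(\eps/t)^a$. At the center $X_1$ of the room, (b)$_{4r/3}$ gives $u_D(X_1)\lesssim\eps^{3a/4}$. Hence
\[
u_D(X_t)-u_D(X_1)\gtrsim(\eps/t)^a,\qquad\eps\le t\le\eps^{1/2}.
\]
Sum over dyadic $t\in[\eps,1/2]$. The discrete Hardy inequality and the interior estimates give
\begin{equation}\label{oneroom}
\eps\log\frac1\eps\lesssim\sum_tt\,|u_D(X_t)-u_D(X_1)|^r\lesssim\sum_tt\,|u_D(X_t)-u_D(X_{2t})|^r\lesssim\frac1{R_k}\int_{\mathcal R}e_{u_D}^r\,d\nu .
\end{equation}

Call $D$ \emph{free} if $E_D$ lies in no set $F_{D''}$ of an earlier generation. The sets $F_D$ of free discs are disjoint. Since $\sum_{k\ge k_0}\eps_k$ is small, the radii of the free discs of each generation add up to at least $1/2$. Let
\[
f=\sum\pm\one_{F_D},
\]
where the sum runs over the free discs of generations $k_0,\dots,J$ and the signs are independent and random. Then $f\in C_c(E)$ and $|f|\le1$. The quantity $e_u(X)$ is a seminorm in $u$, so Jensen's inequality gives $\mathbb E\,e_{u_f}^r\ge e_{u_D}^r$ for each of these $D$. The rooms are disjoint. By \eqref{oneroom},
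\[
\mathbb E\int_{\Omega\cap2D_0}e_{u_f}^r\,d\nu\gtrsim\sum_{k=k_0}^J\eps_k\log\frac1{\eps_k}\gtrsim\sum_{k=k_0}^J\frac1{k\log k}\longrightarrow\infty .
\]
So (c)$_r$ and (e)$_r$ fail. By \S\ref{sec:ab} and \S\ref{sec:bmo}, (d)$_r$ fails too.

\subsection{Higher dimensions}
For $n\ge2$ take $\Omega\times\R^{n-1}$ and the matrix $A\oplus I$. The boundary is $n$-Ahlfors regular. By the maximum principle, the new elliptic measure $\tilde\w^{(Y,0)}$ projects onto $\w^Y$.

Let $F\subset E$ be Borel and let $I\subset\R^{n-1}$ be a small cube. By translation invariance and Harnack's inequality, translating $I$ by at most $\delta(Y)/2$ changes $\tilde\w^{(Y,0)}(F\times I)$ by a bounded factor. Summing over disjoint translates gives
\[
\tilde k^{(Y,0)}(y,y')\lesssim\delta(Y)^{1-n}k^Y(y).
\]
For $p>r$, the planar (b)$_p$ gives $\|k^Y\|_{p'}\lesssim\delta(Y)^{-1/p}$. So in the product, the integral in \eqref{split} is at most $C_K\M_pf(y)$. Then \eqref{absorb} holds, and (b)$_q$ follows for all $q>r$ as in \S\ref{sec:solv}.

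Finally, multiply the data $f(y)$ constructed above by continuous cutoffs in $y'$ that increase to $1$. The solutions converge to $u_f(Y)$ locally uniformly, and their gradients converge in $L^2_{\rm loc}$. By Fatou's lemma and Fubini's theorem, their Carleson norms are unbounded as $J\to\infty$. So (c)$_r$, (e)$_r$, and therefore (d)$_r$, fail in every dimension. \qed

\end{document}
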